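# The two-loop tadpole in the geoSMEFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Higgs tadpole of the Standard Model Effective Field Theory at two loops and to all orders in $1/\Lambda$, extending the one-loop result of Corbett. The calculation covers all baryon- and lepton-number conserving operators without a Levi-Civita tensor, with general flavor structure. We use a gauge-invariant Higgs coordinate, so the tadpole is gauge independent and infrared finite. The result is exact in the spacetime dimension and is written in terms of two standard integrals. It also determines the renormalized two-loop vacuum energy and the one-loop running of the particle masses to all orders in $1/\Lambda$.

## 1 Introduction

The Standard Model Effective Field Theory (SMEFT) describes heavy new physics through operators suppressed by powers of a scale $\Lambda$. Its predictions are truncated both in $1/\Lambda$ and in the number of loops. The geometric formulation, or geoSMEFT [1], sums the Higgs-field dependence of the two- and three-point vertices into a few field-space connections. For some quantities this removes the first truncation.

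In [2], Corbett used these connections to obtain the one-loop tadpole to all orders in $1/\Lambda$ in a background field gauge. The one-loop vacuum expectation value enters the geoSMEFT predictions for Higgs production and decay of [3], and the dimension-six threshold corrections of [4]. Geometric methods have since given one-loop divergences [5, 6], a covariant loop expansion for scalars [7], and two-loop divergences of scalar theories [8]. Two-loop anomalous dimensions are also available at dimension six, see for example [9].

Finite results beyond one loop cover much smaller sets of operators. The two-loop effective potential is known for the Standard Model (SM) [10] and for any renormalizable theory [11], with extensions to three loops [12] and to general gauges [13]. The operator $(H^\dagger H)^3$ has been included at two loops in three-dimensional thermal theories [14]. We know of no two-loop tadpole for the full SMEFT, even at dimension six.

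Two complications appear at two loops. The dipole, current and triple-gauge connections, which drop out of the one-loop tadpole, now contribute. So do infinitely many four-point operator forms, for which no finite list of connections exists. We treat both. The first class reduces to three combinations of vacuum integrals. The second enters through one function of the Higgs field for each pair of massive particles.

We rely on two established ideas. The gauge-invariant radial field goes back to [15, 16] and was used for one-loop tadpole renormalization in [17]. The reduction of two-loop vacuum graphs to scalar integrals follows [10, 18].

Section 2 gives our conventions and Section 3 the vertices. Section 4 treats gauge fixing. Section 5 contains the main result, its renormalization and a set of checks, and we conclude in Section 6. The Appendix contains the Lorentz and Dirac algebra.

## 2 Conventions

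We use the real scalar coordinates $\phi^I$ and the matrices $\tilde\gamma$, $\tilde\epsilon$ of [1, 2]:

$$
(D_\mu\phi)^I=\partial_\mu\phi^I-\tfrac12W^A_\mu\tilde\gamma^I_{A,J}\phi^J,\qquad
W^A_{\mu\nu}=\partial_\mu W^A_\nu-\partial_\nu W^A_\mu-\tilde\epsilon^A{}_{BC}W^B_\mu W^C_\nu .
\tag{2.1}
$$

The index $A$ also runs over the gluons, for which $g_{AB}=\kappa_G\delta_{AB}$. All fermions are collected in $\psi$, with $D_\mu\psi=(\partial_\mu+iW^A_\mu T_A)\psi$ and the gauge couplings included in $T_A$. Neutrinos are given decoupled right-handed components. The Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tfrac12h_{IJ}(D_\mu\phi)^I(D^\mu\phi)^J-V-\tfrac14g_{AB}W^A_{\mu\nu}W^{B\mu\nu}\\
&+\kappa_{A,IJ}(D_\mu\phi)^I(D_\nu\phi)^JW^{A\mu\nu}+f_{ABC}W^{A\,\nu}_\mu W^{B\,\rho}_\nu W^{C\,\mu}_\rho\\
&+\bar\psi i\gamma^\mu D_\mu\psi+(D_\mu\phi)^I\,\bar\psi\gamma^\mu(\mathsf L^L_IP_L+\mathsf L^R_IP_R)\psi\\
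&+\left[\bar\psi_L\left(-M+\sigma^{\mu\nu}W^A_{\mu\nu}\mathcal D_A\right)\psi_R+{\rm h.c.}\right]+\mathcal L_{\ge4}.
\end{aligned}
\tag{2.2}
$$

Each connection is a function of $\phi$, and its all-orders expansion in Wilson coefficients is given in [1].

We use the following result of Section 2.2 of [1]. There is an operator basis in which every operator not displayed in Eq. (2.2) has at least four factors of $D\phi$, $W_{\mu\nu}$, $\psi$ or $\bar\psi$. These factors may carry further derivatives. Such operators make up $\mathcal L_{\ge4}$, and around any constant $\phi$ their vertices have at least four legs.

As in the operator list of [2], we assume baryon and lepton number conservation and omit operators with a Levi-Civita tensor. The fermionic connections may be complex. One Levi-Civita tensor in a bosonic two-loop vacuum graph gives zero, because there are only two independent momenta. The omitted operators therefore first matter at order $1/\Lambda^4$.

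We write $H=\Omega\,(0,\rho)^T/\sqrt2$ with $\Omega\in SU(2)$, so that $\rho^2=2H^\dagger H$. For $\Omega=1$,

$$
(D_\mu\phi)^I=\delta^I_4\,\partial_\mu\rho+K^I_AW^A_\mu,\qquad
K^I_AW^A=\frac\rho2\left(g_2W^1,\;g_2W^2,\;g_2W^3-g_1B,\;0\right).
\tag{2.3}
$$

The connections of [1] then have $h_{IJ}$ diagonal and $\mathsf L_4^{L,R}=0$. Our Higgs coordinate is the radial distance $\sigma$ in field space, defined by

$$
d\sigma=\sqrt{h_{44}}\,d\rho .
\tag{2.4}
$$

A prime denotes $d/d\sigma$. The field-dependent squared masses are

$$
\begin{gathered}
x_h=V'',\qquad x_W=\frac{g_2^2h_{11}\rho^2}{4g_{11}},\qquad x_i=m_i^2,\\
x_Z=\frac{h_{33}\rho^2}{4}\left(g_2^2g^{33}-2g_1g_2g^{34}+g_1^2g^{44}\right),
\end{gathered}
\tag{2.5}
$$

where $g^{AB}$ is the inverse of $g_{AB}$ and the $m_i$ are the singular values of $M$.

We work in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$ and ${\rm tr}\,1=4$, and abbreviate $\tau=(d-1)/d$. Parameters are bare unless stated otherwise. The Euclidean Lagrangian is $\mathcal L_E=-\mathcal L$ with $\eta^{\mu\nu}\to-\delta_{\mu\nu}$ and $\gamma^\mu\to i\gamma_\mu$.

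## 3 The all-orders vertices

We shift $\sigma\to\sigma+\eta$, where $\sigma$ is now an arbitrary constant background. We also set $W^A=\mathcal U^A_aA^a$. The real constant matrix $\mathcal U$ is chosen so that

$$
G=\mathcal U^Tg\,\mathcal U,\qquad B=\mathcal U^TK^ThK\,\mathcal U
\tag{3.1}
$$

equal $\delta_{ab}$ and $x_a\delta_{ab}$ at $\eta=0$. The index $a$ runs over $W^1$, $W^2$, $Z$, the photon and the gluons. We define $t^I_a=K^I_A\mathcal U^A_a$, which vanishes for massless vectors, and $F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu$.

A two-loop one-particle-irreducible (1PI) vacuum graph is either a sunset with two cubic vertices or a figure-eight with one quartic vertex. At coincident points,

$$
\langle\eta\,\partial_\mu\eta\rangle=\langle\eta A_\mu\rangle=\langle F_{\mu\nu}A_\rho\rangle=0,\qquad
\langle A^a_\mu A^b_\nu\rangle\propto\delta^{ab}\delta_{\mu\nu}.
\tag{3.2}
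$$

We may therefore drop quartic terms that are odd in $\eta$ or contain $\eta\,\partial\eta$. The non-abelian quartic parts of the $f_{ABC}$ and dipole operators drop out for the same reason.

We begin with the Higgs–vector couplings. The connection $\kappa_{A,IJ}$ gives the term $k_{ba}F^b_{\mu\nu}\partial_\mu\eta\,A^a_\nu$ in $\mathcal L_E$, with

$$
k_{ba}=-\frac{2}{\sqrt{h_{44}}}\,\mathcal U^A_b\,\kappa_{A,4J}\,t^J_a .
\tag{3.3}
$$

We remove it by $A\to(1-\eta k)A$. This redefinition preserves the unbroken gauge symmetries and has unit Jacobian in dimensional regularization. It sends $F\to(1-\eta k)F-k\,\partial\eta\wedge A$, where $(u\wedge w)_{\mu\nu}=u_\mu w_\nu-u_\nu w_\mu$.

The kinetic term then produces $+\frac14(k\,\partial\eta\wedge A)^2$, and the $\kappa$ term produces $-\frac12(k\,\partial\eta\wedge A)^2$. This leaves

$$
\mathcal L_E\supset\tfrac14\hat G_{ab}F^a_{\mu\nu}F^b_{\mu\nu}+\tfrac12\hat B_{ab}A^a_\mu A^b_\mu-\tfrac14(k\,\partial\eta\wedge A)^2 ,
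\tag{3.4}
$$

where $\hat G=(1-\eta k)^TG(\sigma+\eta)(1-\eta k)$, and likewise for $\hat B$. The couplings we need, evaluated at $\eta=0$, are

$$
\alpha=\partial_\eta\hat G,\qquad\beta=\partial_\eta\hat B,\qquad
\omega_a=\left(\partial_\eta^2\hat B-x_a\,\partial^2_\eta\hat G+2\tau x_h\,k^Tk\right)_{aa}.
\tag{3.5}
$$

The coupling $\beta_{ab}$ vanishes if either vector is massless.

For the vector self-couplings we define

$$
\begin{aligned}
N_{a,bc}&=2\,\mathcal U^A_a\kappa_{A,IJ}t^I_bt^J_c,\\
C_{a,bc}&=(\mathcal U^{-1})^a_A\,\tilde\epsilon^A{}_{BC}\,\mathcal U^B_b\mathcal U^C_c+N_{a,bc},\\
f_{abc}&=f_{ABC}\,\mathcal U^A_a\mathcal U^B_b\mathcal U^C_c .
\end{aligned}
\tag{3.6}
$$

Completing the square in the $g_{AB}$ and $\kappa_{A,IJ}$ terms gives

$$
\mathcal L_E\supset\tfrac14\left(F^a_{\mu\nu}-C_{a,bc}A^b_\mu A^c_\nu\right)^2-\tfrac14\left(N_{a,bc}A^b_\mu A^c_\nu\right)^2+f_{abc}F^a_{\mu\nu}F^b_{\nu\rho}F^c_{\rho\mu}.
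\tag{3.7}
$$

In the SM, $C_{a,bc}$ is totally antisymmetric. Here it is antisymmetric only in its last two indices.

For the fermions we use the constant rotations that diagonalize $M$ at $\eta=0$. Then

$$
\begin{aligned}
\mathcal L_E\supset{}&\left[\bar\psi_L\left(\eta M'+\tfrac12\eta^2M''\right)\psi_R+{\rm h.c.}\right]+iA^a_\mu\,\bar\psi\gamma_\mu(L^aP_L+R^aP_R)\psi\\
&+iF^a_{\mu\nu}\,\bar\psi\gamma_{\mu\nu}(D^aP_R+D^{a\dagger}P_L)\psi ,
\end{aligned}
\tag{3.8}
$$

where $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and

$$
L^a=\mathcal U^A_aT^L_A-t^I_a\mathsf L^L_I,\qquad R^a=\mathcal U^A_aT^R_A-t^I_a\mathsf L^R_I,\qquad D^a=\mathcal U^A_a\mathcal D_A .
\tag{3.9}
$$

Since $\sigma$ is canonically normalized, the Higgs self-couplings outside $\mathcal L_{\ge4}$ are just $V'''$ and $V''''$.

## 4 Gauge fixing and gauge independence

The field $\sigma$ is a function of $H^\dagger H$. Coupling a constant source to it replaces $V$ by another gauge-invariant potential, $V-j\sigma$. The vacuum energy of this theory is independent of the gauge fixing for every $j$ [19]. Its Legendre transform

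$$
V_{\rm eff}(\sigma)=V+V_1+V_2+\dots
\tag{4.1}
$$

is therefore gauge independent at each loop order. So is the $n$-loop 1PI tadpole,

$$
T_n=-V_n'(\sigma).
\tag{4.2}
$$

The redefinition of $A$ in Section 3 leaves the source term alone, so it does not change $V_{\rm eff}$.

We choose the gauge $\Omega=1$. Its Jacobian and Faddeev–Popov determinant contain no derivatives, so they give only scaleless integrals. The remaining $U(1)_{\rm em}\times SU(3)_c$ symmetry is fixed in Feynman gauge, with gauge-fixing terms independent of $\eta$. The photon ghost decouples, and at this order the gluon ghosts appear only in scaleless graphs. The propagators are

$$
\frac1{p^2+x_h},\qquad\frac{-i\gamma\cdot p+m_i}{p^2+x_i},\qquad
\frac{\Pi^a_{\mu\nu}}{p^2+x_a},\quad\Pi^a_{\mu\nu}=\delta_{\mu\nu}+\frac{p_\mu p_\nu}{x_a},
\tag{4.3}
$$

with $\Pi^a_{\mu\nu}=\delta_{\mu\nu}$ for massless vectors.

## 5 The all-orders two-loop tadpole

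Let $\int_p=(\mu^2e^{\gamma_E}/4\pi)^\epsilon\int d^dp/(2\pi)^d$ and $J_s=\int_p(p^2+x_s)^{-1}$. In the notation of [2], $J=-A_0/16\pi^2$, up to the definition of $\mu$. At one loop,

$$
V_1=\frac1d\sum_sn_sx_sJ_s,\qquad T_1=-\frac12\sum_sn_sx_s'J_s ,
\tag{5.1}
$$

where $n_h=1$, $n_W=2(d-1)$, $n_Z=d-1$, and $n=-4N_c$ for each fermion flavor.

The $W$, $Z$ and fermion terms are those of [2]. The Higgs loop depends on the choice of radial coordinate, and agrees with [2] when $h_{44}$ is constant. The $\xi$-dependent Goldstone terms of [2] are absent for the gauge-invariant field.

### 5.1 Reduction of the two-loop integrals

For $p_1+p_2+p_3=0$ we define $s_3=p_1\cdot p_2$ and its cyclic permutations. The Gram determinant $\Delta=p_1^2p_2^2-s_3^2$ is symmetric in the three lines, and $s_1s_2=\Delta+p_3^2s_3$. A bar denotes the value at $p_n^2=-x_n$, so that

$$
\bar s_3=\tfrac12(x_1+x_2-x_3),\qquad\bar\Delta=x_1x_2-\bar s_3^2 .
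\tag{5.2}
$$

In a figure-eight with lines 1 and 2 we may set $p_{1,2}^2=-x_{1,2}$ in the numerator, since the difference is scaleless. The integral is then $J_1J_2$ times an angular average. Odd powers of $s_3$ average to zero, and

$$
\langle s_3^{2k}\rangle_{12}=\frac{1\cdot3\cdots(2k-1)}{d(d+2)\cdots(d+2k-2)}\,(x_1x_2)^k .
\tag{5.3}
$$

For a sunset with polynomial numerator $\mathcal N$ we write

$$
\mathcal S[\mathcal N]=\int_{p_1}\int_{p_2}\frac{\mathcal N}{(p_1^2+x_1)(p_2^2+x_2)(p_3^2+x_3)},\qquad I_{123}=\mathcal S[1].
\tag{5.4}
$$

Expand $\mathcal N$ in powers of the three denominators. A term containing two different denominators leaves at most one propagator, so it vanishes. A term containing only one of them is a figure-eight. Hence

$$
\mathcal S[\mathcal N]=\bar{\mathcal N}\,I_{123}+\left[J_1J_2\left\langle\frac{\mathcal N-\bar{\mathcal N}}{2(s_3-\bar s_3)}\right\rangle_{12}+\text{cyclic}\right].
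\tag{5.5}
$$

Only three combinations are needed besides $I$ and $J$:

$$
\begin{aligned}
U_{12,3}&=\bar s_3I_{123}+\tfrac12(J_1J_2-J_1J_3-J_2J_3),\\
Y_{12,3}&=(x_1J_1+x_2J_2)J_3,\\
E_{123}&=\bar\Delta\,I_{123}-\tfrac12(\bar s_3J_1J_2+\bar s_1J_2J_3+\bar s_2J_3J_1).
\end{aligned}
\tag{5.6}
$$

In terms of these, Eq. (5.5) gives

$$
\begin{aligned}
\mathcal S[p_3^2]&=J_1J_2-x_3I_{123},&\mathcal S[p_1^2p_2^2]&=x_1x_2I_{123}-Y_{12,3},\\
\mathcal S[s_3]&=U_{12,3},&\mathcal S[p_3^2s_3]&=-x_3U_{12,3},\\
\mathcal S[\Delta]&=E_{123},&\mathcal S[p_3^2\Delta]&=\tau x_1x_2J_1J_2-x_3E_{123}.
\end{aligned}
\tag{5.7}
$$

### 5.2 The result

The numerators and figure-eight contractions are derived in the Appendix. Applying Eq. (5.7) to them gives the following contributions to $V_2$.

The Higgs self-couplings give

$$
V_{hhh}=\tfrac18V''''J_h^2-\tfrac1{12}(V''')^2I_{hhh}.
\tag{5.8}
$$

The Higgs–vector couplings give

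$$
\begin{aligned}
V_{hVV}={}&\frac{d-1}4\sum_a\omega_aJ_aJ_h+\frac{d-1}{2}\sum_{ab}\alpha_{ab}\beta_{ab}U_{ab,h}\\
&-\frac14\sum_{ab}\alpha_{ab}^2\left[(d-1)(x_ax_bI_{abh}-Y_{ab,h})-(d-2)E_{abh}\right]\\
&-\frac14\sum_{ab}\beta_{ab}^2\left[(d-1)I_{abh}-\frac{E_{abh}}{x_ax_b}\right].
\end{aligned}
\tag{5.9}
$$

Purely gluonic graphs are scaleless. The electroweak vector self-couplings give

$$
\begin{aligned}
V_{VVV}=\sum_{abc}\bigg\{&\frac{C_{c,ab}^2}{4x_ax_b}\Big(\left[(d-2)(x_a+x_b)+x_c\right]E_{abc}+(d-1)x_cY_{ab,c}\Big)\\
&+\frac{d-1}{2x_c}\,C_{a,bc}C_{b,ca}E_{abc}\\
&+\frac{d-1}4\left[(d-2)C_{c,ab}^2-(d-1)\tau N_{c,ab}^2\right]J_aJ_b\\
&+6(d-2)C_{c,ab}f_{abc}E_{abc}+9(d-2)f_{abc}^2\left(x_cE_{abc}-\tau x_ax_bJ_aJ_b\right)\bigg\}.
\end{aligned}
\tag{5.10}
$$

With $i,j$ running over flavor and color, the Yukawa connection gives

$$
V_{h\psi\psi}=2\sum_{ij}\left[|M'_{ij}|^2U_{ij,h}+m_im_j{\rm Re}(M'_{ij}M'_{ji})I_{ijh}\right]-2\sum_im_i{\rm Re}(M''_{ii})J_iJ_h .
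\tag{5.11}
$$

The gauge, current and dipole couplings give

$$
\begin{aligned}
V_{V\psi\psi}=\sum_{a,ij}\bigg\{&\left(|L^a_{ij}|^2+|R^a_{ij}|^2\right)\left[(d-1)U_{ij,a}-\frac{2E_{ija}}{x_a}\right]\\
&-2m_im_j{\rm Re}(L^a_{ij}R^{a*}_{ij})\left[(d-1)I_{ija}+\frac{J_iJ_j}{x_a}\right]\\
&+8(d-1)m_i\,{\rm Re}\left(L^a_{ij}D^a_{ji}+R^a_{ij}D^{a*}_{ij}\right)U_{ja,i}\\
&+8|D^a_{ij}|^2\left[(d-1)x_aU_{ij,a}-2(d-2)E_{ija}\right]\\
&+8(d-1)m_im_j{\rm Re}(D^a_{ij}D^a_{ji})\left(J_iJ_j-x_aI_{ija}\right)\bigg\}.
\end{aligned}
\tag{5.12}
$$

For photons and gluons these sums are read as limits $x_a\to0$ at fixed couplings. The Appendix shows that the limits exist and equal the Feynman-gauge graphs.

It remains to include $\mathcal L_{\ge4}$. It has no cubic vertices, so it enters linearly, through one figure-eight.

Take its Euclidean quartic vertex at momenta $(p_1,-p_1,p_2,-p_2)$ and contract it with the propagator numerators of species $r$ and $s$. Include a factor $\frac12$ for each real boson loop, $-1$ for each fermion loop, and a further $\frac12$ if $r=s$. At $p_1^2=-x_r$ and $p_2^2=-x_s$ the result is a polynomial $\sum_n\mathcal F^{(n)}_{rs}(\sigma)\,s_3^n$. Up to these factors and a sign, it is the spin-summed forward contact amplitude. Eq. (5.3) gives

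$$
V_{\ge4}=\sum_{r\le s}J_rJ_s\sum_{k\ge0}\frac{1\cdot3\cdots(2k-1)}{d(d+2)\cdots(d+2k-2)}\,(x_rx_s)^k\,\mathcal F^{(2k)}_{rs}.
\tag{5.13}
$$

The sum over $k$ is finite at each order in $1/\Lambda$. Only massive species contribute. If the top quark is the only massive fermion, all of $\mathcal L_{\ge4}$ enters through ten functions of $\sigma$.

At dimension six, $\mathcal L_{\ge4}$ contains only four-fermion operators. For $\mathcal L\supset c_{ijkl}(\phi)(\bar\psi_i\Gamma\psi_j)(\bar\psi_k\tilde\Gamma\psi_l)$, the contraction $\langle\psi_i\bar\psi_j\rangle=\delta_{ij}m_iJ_i$ gives

$$
V_{\ge4}\supset-\sum_{ik}m_im_kJ_iJ_k\left[c_{iikk}\,{\rm tr}\,\Gamma\;{\rm tr}\,\tilde\Gamma-c_{ikki}\,{\rm tr}(\Gamma\tilde\Gamma)\right].
\tag{5.14}
$$

An example starting at dimension eight is $\mathcal L\supset q_{IJKL}(\phi)(D\phi^I\!\cdot D\phi^J)(D\phi^K\!\cdot D\phi^L)$. It gives

$$
\begin{gathered}
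V_{\ge4}\supset-q_{IJKL}\left[P^{IJ}P^{KL}+\tfrac1d\left(P^{IK}P^{JL}+P^{IL}P^{JK}\right)\right],\\
P^{IJ}=(d-1)\sum_at^I_at^J_aJ_a-\delta^I_4\delta^J_4\,\frac{x_hJ_h}{h_{44}} .
\end{gathered}
\tag{5.15}
$$

These are all the two-loop 1PI vacuum graphs. **The two-loop tadpole, to all orders in $1/\Lambda$, is**

$$
\boxed{\;T_2=-\frac{d}{d\sigma}\Big(V_{hhh}+V_{hVV}+V_{VVV}+V_{h\psi\psi}+V_{V\psi\psi}+V_{\ge4}\Big).\;}
\tag{5.16}
$$

The derivative acts on the masses and couplings, including the rotations to the mass basis. It produces no new integrals, because [10, 18]

$$
\begin{gathered}
\frac{\partial J_1}{\partial x_1}=\frac{d-2}{2}\frac{J_1}{x_1},\\
4\bar\Delta\,\frac{\partial I_{123}}{\partial x_1}=2(d-3)\bar s_1I_{123}-(d-2)\left[\frac{J_1}{x_1}(\bar s_2J_2+\bar s_3J_3)-J_2J_3\right].
\end{gathered}
\tag{5.17}
$$

For the masses $(x,x,0)$, where $\bar\Delta$ vanishes identically, we use

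$$
I(x,x,0)=-\frac{d-2}{2(d-3)}\frac{J(x)^2}{x}.
\tag{5.18}
$$

Every massless field stays massless for all $\sigma$, so no derivative with respect to a vanishing mass occurs. The infrared divergence that Goldstone bosons cause in the Landau-gauge two-loop tadpole [20] is therefore absent.

As an example, consider all graphs containing a gluon, keeping only the top quark. Let $\bar g_3=g_3/\sqrt{\kappa_G}$ and $\alpha_G=\kappa_G'/\kappa_G$. Write the chromomagnetic coupling $D^a$ as $D$ times the color generator. Then

$$
\begin{gathered}
V_2^{\rm QCD}=4bJ_t^2-\tfrac12(d-2)\alpha_G^2x_h^2\,I(0,0,x_h),\\
b=\frac{(d-1)(d-2)}{d-3}\bar g_3^2-8(d-1)\bar g_3m_t{\rm Re}D+8x_t\left[(d-2)|D|^2+(d-1){\rm Re}(D^2)\right],
\end{gathered}
\tag{5.19}
$$

and the corresponding tadpole is

$$
\begin{aligned}
T_2^{\rm QCD}={}&-4\left[b'+(d-2)\frac{x_t'}{x_t}b\right]J_t^2\\
&+\frac{d-2}2\left[2\alpha_G\alpha_G'x_h+(d-1)\alpha_G^2x_h'\right]x_h\,I(0,0,x_h).
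\end{aligned}
\tag{5.20}
$$

### 5.3 The vacuum and its renormalization

The tadpoles are cancelled by a shift of the Higgs field [21]. Expanding $V_{\rm eff}'=0$ about the tree-level minimum gives the shifts

$$
\delta\sigma_1=\frac{T_1}{x_h},\qquad
\delta\sigma_2=\frac1{x_h}\left(T_2+T_1'\,\delta\sigma_1-\tfrac12V'''\delta\sigma_1^2\right).
\tag{5.21}
$$

The vacuum energy is

$$
\mathcal E=V+V_1+\mathcal E_2,\qquad\mathcal E_2=V_2-\frac{T_1^2}{2x_h},
\tag{5.22}
$$

with everything evaluated at the tree-level minimum. Its derivative with respect to the coefficient of $H^\dagger H$ in $V$ is $\langle H^\dagger H\rangle$.

To pass to $\overline{\rm MS}$ parameters we suppress one factor of $1/16\pi^2$ per loop. Let $\ell_s=\ln(x_s/\mu^2)$ and $\mathsf J_s=x_s(\ell_s-1)$, and let $\mathsf I$ be the finite function in Eq. (2.19) of [11]. With $\Sigma=x_1+x_2+x_3$, and up to $\mathcal O(\epsilon)$,

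$$
\begin{aligned}
I_{123}&=\frac{J_1+J_2+J_3}\epsilon+\frac\Sigma2\left(\frac1{\epsilon^2}-\frac1\epsilon\right)+\mathsf I_{123},\\
J_1J_2&=-\frac{x_1J_2+x_2J_1}\epsilon-\frac{x_1x_2}{\epsilon^2}+\mathsf J_1\mathsf J_2 .
\end{aligned}
\tag{5.23}
$$

Define $r_s$ as the coefficient of $J_s$ after setting $d=4$ in the coefficients of $\mathcal E_2$ and replacing

$$
I_{123}\to J_1+J_2+J_3,\qquad J_1J_2\to-x_1J_2-x_2J_1 .
\tag{5.24}
$$

The poles of $\mathcal E_2$ that contain logarithms are then those of $\sum_sr_sJ_s/\epsilon$.

Since $V_1$ depends on the parameters only through the masses, one-loop counterterms inserted into it give $\frac12\sum_sn_s\,\delta x_s\,J_s$. The SMEFT is renormalizable by local counterterms order by order in $1/\Lambda$. Each independent pole $\ell_s/\epsilon$ must therefore cancel between these two expressions. This fixes

$$
\delta x_s=\frac{\dot x_s}{2\epsilon},\qquad
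\dot x_s\equiv16\pi^2\mu\frac{dx_s}{d\mu}=-\frac{4r_s}{n_s|_{d=4}} .
\tag{5.25}
$$

This is the one-loop running of the tree-level masses to all orders in $1/\Lambda$.

The remaining counterterms, including that of the constant in $V$, are pure poles. Expand each coefficient in $\mathcal E_2$ as $c=c_0+c_1\epsilon+c_2\epsilon^2+\dots$. The $\overline{\rm MS}$ vacuum energy is obtained by the replacements

$$
\begin{aligned}
c\,I_{123}&\to c_0\mathsf I_{123}+c_1(\mathsf J_1+\mathsf J_2+\mathsf J_3)-\tfrac12(c_1+c_2)\Sigma,\\
c\,J_1J_2&\to c_0\mathsf J_1\mathsf J_2-c_1(x_1\mathsf J_2+x_2\mathsf J_1)+c_2x_1x_2 ,
\end{aligned}
\tag{5.26}
$$

and by adding $\frac23(r_W\mathsf J_W+r_Z\mathsf J_Z)$. This last term comes from the $d$ dependence of $n_W$ and $n_Z$. For example, Eq. (5.19) becomes

$$
\begin{aligned}
\mathcal E_2^{\rm QCD}={}&8\bar g_3^2x_t^2(3\ell_t^2-8\ell_t+9)+64x_t^3|D|^2(\ell_t^2-1)\\
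&+32x_t^2\left[x_t{\rm Re}(D^2)-\bar g_3m_t{\rm Re}D\right](3\ell_t^2-2\ell_t-1)\\
&+\alpha_G^2x_h^3\left(\tfrac12\ell_h^2-\ell_h+1+\tfrac{\pi^2}6\right).
\end{aligned}
\tag{5.27}
$$

### 5.4 Checks

No anomalous dimension was used in the derivation, so Eq. (5.25) can be tested against published results. Below, $v$ is the tree-level value of $\rho$, and $\lambda$ is the coefficient of $(H^\dagger H)^2$ in $V$.

*The bosonic SM.* Here $x_h=2\lambda v^2$. Set $g_Z=g_2c_W$ and $g_\gamma=e$. Eqs. (5.8)–(5.10) reduce to

$$
\begin{aligned}
V_2={}&\tfrac34\lambda J_h^2-3\lambda^2v^2I_{hhh}+\frac1{v^2}\sum_{a=1,2,Z}\left[E_{aah}-(d-1)x_a^2I_{aah}+\tfrac{d-1}2x_aJ_aJ_h\right]\\
&+\sum_{a=Z,\gamma}g_a^2\bigg[\frac{d-1}{x_a}\left(2E_{WWa}+x_WJ_W^2\right)+\left(4d-6+\frac{x_a}{2x_W}\right)\frac{E_{WWa}}{x_W}\\
&\qquad\qquad+(d-1)\left(d-1+\frac{x_a}{x_W}\right)J_WJ_a+\frac{(d-1)(d-2)}2J_W^2\bigg].
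\end{aligned}
\tag{5.28}
$$

The term $-T_1^2/2x_h$ adds $-(x_s'/x_h)\sum_rn_rx_rx_r'$ to $\dot x_s$. With $\Theta=12\lambda+3[2g_2^4+(g_1^2+g_2^2)^2]/(8\lambda)$, we find

$$
\begin{aligned}
\dot x_W/x_W&=-\tfrac{59}6g_2^2+\tfrac32g_1^2-\Theta,\\
\dot x_Z/x_Z&=\left(\tfrac{25}6-14c_W^2\right)g_2^2+\tfrac{11}6g_1^2-\Theta,\\
\dot x_h/x_h&=12\lambda-\tfrac92g_2^2-\tfrac32g_1^2 .
\end{aligned}
\tag{5.29}
$$

All three agree with the SM beta functions.

*Dimension-six bosonic operators.* The coefficient $c_W^{(6)}$ of the $W^3$ operator contributes $72c_W^{(6)}\sum_{a=Z,\gamma}g_a^2E_{WWa}/g_2$ at $d=4$. This gives

$$
\dot x_W/x_W\supset-30g_2^3v^2c_W^{(6)},\qquad\dot x_Z/x_Z\supset(6-36c_W^2)g_2^3v^2c_W^{(6)} .
\tag{5.30}
$$

These match $\dot c_{HW}\supset-15g_2^3c_W^{(6)}$ and $\dot c_{HWB}\supset3g_1g_2^2c_W^{(6)}$ [22]. We also find

$$
\begin{aligned}
\dot x_W/x_W&\supset g_1g_2v^2c_{HWB}\left[5-\frac{9(g_1^2+g_2^2)}{4\lambda}\right],\\
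\dot x_h\big|_{g_1=0}&\supset\tfrac{27}2g_2^2v^4(g_2^2-4\lambda)\,c_{HW},
\end{aligned}
\tag{5.31}
$$

again as implied by [22]. The first line tests the part of $C_{a,bc}$ that is not totally antisymmetric. The second tests the $\alpha\beta$ and $\omega$ terms.

*Dipoles.* Take a light vector coupled to one Dirac fermion, with $L=R=g$ and real $D$. Eq. (5.12) gives

$$
\dot x_a/x_a=\tfrac83g^2-32gmD+32m^2D^2+\mathcal O(x_a).
\tag{5.32}
$$

This equals $2\dot e/e$ as obtained from Eq. (3.32) of [23], including the double dipole insertion.

*Finite parts.* For the same system with $D=0$, fermion mass squared $x$ and vector mass squared $z$, Eq. (5.12) is $g^2\{(d-2)(J_x^2-2J_xJ_z)-[4x+(d-2)z]I\}$. The prescription of Section 5.3 turns this into

$$
g^2\left[2\mathsf J_x^2-4\mathsf J_x\mathsf J_z-(4x+2z)\mathsf I+4x\mathsf J_x+\left(\tfrac23z-4x\right)\mathsf J_z-2xz-z^2\right].
\tag{5.33}
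$$

This agrees with Eqs. (4.19) and (4.20) of [11], including the rational terms. The first term of Eq. (5.27) is likewise the known SM result [10].

## 6 Conclusions

We have obtained the two-loop Higgs tadpole to all orders in the SMEFT power counting. Eq. (5.16) includes every geoSMEFT connection listed in [2], with arbitrary flavor structure. It also includes the infinite set of four-point operator forms, through their forward amplitudes. The result fixes the two-loop position of the vacuum, its $\overline{\rm MS}$ energy, and the one-loop running of the masses.

The tadpole is that of the gauge-invariant field $\sigma$. It therefore holds in any gauge when the Higgs doublet is written in polar form, and it is the quantity needed to extend the scheme of [17] to two loops. A calculation with a linear doublet in an $R_\xi$ gauge needs additional $\xi$-dependent terms, which we have not computed. Like any off-shell quantity, the tadpole refers to a chosen operator basis, whereas $\mathcal E$ is invariant under field redefinitions.

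Operators with a Levi-Civita tensor can be added using Eq. (5.5), once their continuation to $d$ dimensions is chosen. At three loops, four-point vertices are needed away from the forward limit, so more information about $\mathcal L_{\ge4}$ will be required.

## A Useful contractions and relations

**Figure-eights.** For the Higgs and a massive vector, with no sum on $a$,

$$
\begin{gathered}
\langle\eta^2\rangle=J_h,\qquad\langle\partial_\mu\eta\,\partial_\nu\eta\rangle=-\frac{\delta_{\mu\nu}}dx_hJ_h,\\
\langle A^a_\mu A^a_\nu\rangle=\tau\delta_{\mu\nu}J_a,\qquad\langle F^a_{\mu\nu}F^a_{\mu\nu}\rangle=-2(d-1)x_aJ_a .
\end{gathered}
\tag{A.1}
$$

Hence $\langle(\partial\eta\wedge A^a)^2\rangle=-2(d-1)\tau x_hJ_hJ_a$, and Eq. (3.4) gives the $\omega$ term of Eq. (5.9). The quartic terms of Eq. (3.7) give

$$
\tfrac14(d-1)^2\tau\sum_{abc}\left(C_{c,ab}^2-N_{c,ab}^2\right)J_aJ_b .
\tag{A.2}
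$$

The $M''$ term of Eq. (5.11) follows from $\langle\bar\psi_i\psi_i\rangle=-4m_iJ_i$.

**The Higgs–vector sunset.** Let lines 1 and 2 be the vectors. The vertex is $\beta\delta_{\mu\nu}-\alpha(s_3\delta_{\mu\nu}-p_{2\mu}p_{1\nu})$, and its $\alpha$ part is transverse on both lines. The graph is $-\frac14\sum_{ab}\mathcal S[\mathcal N]$ with

$$
\begin{aligned}
\mathcal N={}&\alpha^2\left[(d-1)p_1^2p_2^2-(d-2)\Delta\right]-2(d-1)\alpha\beta s_3\\
&+\beta^2\left[d+\frac{p_1^2}{x_1}+\frac{p_2^2}{x_2}+\frac{p_1^2p_2^2-\Delta}{x_1x_2}\right].
\end{aligned}
\tag{A.3}
$$

**The three-vector sunset.** For polarizations $e_n$, let $F_n=p_n\wedge e_n$. Define $X_1=F_{1\mu\nu}e_{2\mu}e_{3\nu}$, its cyclic permutations $X_2$ and $X_3$, and $X_4={\rm tr}(F_1F_2F_3)$. The vertex is

$$
-i\left(C_{a,bc}X_1+C_{b,ca}X_2+C_{c,ab}X_3+6f_{abc}X_4\right).
\tag{A.4}
$$

Let $X_m*X_n$ denote contraction with the three tensors $\Pi$. The symmetry factor is $\frac1{12}$, and after relabeling the graph is

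$$
\begin{aligned}
-\sum_{abc}\mathcal S\Big[&\tfrac14C_{c,ab}^2\,X_3*X_3+\tfrac12C_{a,bc}C_{b,ca}\,X_1*X_2\\
&+3C_{c,ab}f_{abc}\,X_3*X_4+3f_{abc}^2\,X_4*X_4\Big].
\end{aligned}
\tag{A.5}
$$

Each $X_n$ with $n\le3$ is transverse on line $n$, and $X_4$ is transverse on all lines. It follows that

$$
\begin{aligned}
X_3*X_3&=(p_3\Pi_1p_3)\,{\rm tr}\,\Pi_2+(p_3\Pi_2p_3)\,{\rm tr}\,\Pi_1-2p_3\Pi_1\Pi_2p_3\\
&=2(d-1)p_3^2+\sum_{n=1,2}\frac{(d-1)p_n^2p_3^2-(d-2)\Delta}{x_n}+\frac{p_3^2\Delta}{x_1x_2},\\
X_1*X_2&=-(d-1)\,p_1\Pi_3p_2=-(d-1)\left(s_3+\frac{s_1s_2}{x_3}\right),\\
X_3*X_4&=2p_2Qp_1-s_3\,{\rm tr}\,Q=-2(d-2)\Delta,\\
X_4*X_4&=(d-2)(p_1^2+p_2^2+p_3^2)\Delta .
\end{aligned}
\tag{A.6}
$$

Here $Q=\sum_{e_3}F_3F_3=(2-d)p_3p_3^T-p_3^2\mathbb 1$.

For the last line, split each polarization into parts in and normal to the plane of the momenta. Then $X_4$ is nonzero only if one polarization $e_n$ lies in the plane and the other two lie along the same normal direction. There are $d-2$ such directions, and each contributes $p_n^2\Delta$.

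Eq. (5.7) now gives

$$
\begin{aligned}
\mathcal S[X_1*X_2]&=-(d-1)\frac{E_{123}}{x_3},\\
\mathcal S[X_3*X_3]&=\tau J_1J_2-\frac{\left[(d-2)(x_1+x_2)+x_3\right]E_{123}+(d-1)x_3Y_{12,3}}{x_1x_2}.
\end{aligned}
\tag{A.7}
$$

Adding Eq. (A.2), and using $\tau[(d-1)^2-1]=(d-1)(d-2)$, gives Eq. (5.10).

**The fermion sunsets.** Let lines 1 and 2 be the fermions $i$ and $j$. The graph is $\frac12\sum\mathcal S[\mathcal N]$ with

$$
\mathcal N={\rm tr}\left[\Gamma_{ij}(i\gamma\cdot p_2+m_j)\Gamma_{ji}(-i\gamma\cdot p_1+m_i)\right],
\tag{A.8}
$$

contracted with $\Pi_3$ if line 3 is a vector. Traces with one $\gamma_5$ do not contribute, as there are only two independent momenta. For the Higgs,

$$
\mathcal N=2\left(|M'_{ij}|^2+|M'_{ji}|^2\right)s_3+4m_im_j{\rm Re}(M'_{ij}M'_{ji}).
\tag{A.9}
$$

For a vector, let $\Xi_\mu=p_{3\nu}\gamma_{\nu\mu}$. The two vertices are $i\gamma_\mu(LP_L+RP_R)\pm2\Xi_\mu(DP_R+D^\dagger P_L)$, with the upper sign for $\Gamma_{ij}$. We use

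$$
\begin{gathered}
\Xi_\mu\Xi_\mu=-(d-1)p_3^2,\qquad{\rm tr}[\gamma_\mu\,\gamma\cdot p_2\,\Xi_\mu]=4(d-1)s_1,\\
{\rm tr}[\Xi_\mu\,\gamma\cdot p_2\,\Xi_\mu\,\gamma\cdot p_1]=4\left[(d-1)s_1s_2+(d-3)\Delta\right].
\end{gathered}
\tag{A.10}
$$

After combining terms related by $(i,p_1)\leftrightarrow(j,p_2)$,

$$
\begin{aligned}
\mathcal N={}&2\left(|L_{ij}|^2+|R_{ij}|^2\right)\left[(d-2)s_3-\frac{2\Delta+p_3^2s_3}{x_3}\right]-4m_im_j{\rm Re}(L_{ij}R^*_{ij})\left(d+\frac{p_3^2}{x_3}\right)\\
&+16(d-1)m_is_1\,{\rm Re}(L_{ij}D_{ji}+R_{ij}D^*_{ij})\\
&-16|D_{ij}|^2\left[(d-1)p_3^2s_3+2(d-2)\Delta\right]+16(d-1)m_im_jp_3^2\,{\rm Re}(D_{ij}D_{ji}).
\end{aligned}
\tag{A.11}
$$

Eqs. (5.11) and (5.12) follow from Eq. (5.7).

**Massless vectors.** Since $t^I_a=0$ for a massless vector, its couplings $L^a=R^a$ connect only fermions of equal mass. For the same reason $C_{1,2\gamma}=C_{2,\gamma1}=\bar e$, the canonically normalized electric charge. The apparent poles in $z=x_a$ therefore combine into

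$$
\frac{E(x,x,z)+\frac12xJ_x^2}{z}=\left(x-\frac z4\right)I(x,x,z)+\tfrac14J_x^2-\tfrac12J_xJ_z ,
\tag{A.12}
$$

which is regular at $z=0$. The limits of the $\bar e^2$ terms of Eq. (5.10), and of the first two lines of Eq. (5.12) with $L=R=g$, are

$$
\bar e^2\left[2(d-1)x_WI(x_W,x_W,0)+\tfrac12J_W^2\right],\qquad
g^2\left[(d-2)J_i^2-4x_iI(x_i,x_i,0)\right].
\tag{A.13}
$$

In Feynman gauge one instead deletes the $1/z$ terms from Eqs. (A.6) and (A.11). Using $E(x,x,0)=-\frac12xJ_x^2$ and $U_{xx,0}=xI+\frac12J_x^2$, this gives Eq. (A.13) again. All other terms contain a vertex that is transverse on the massless line, so the two prescriptions agree for them as well.

## References

[1] A. Helset, A. Martin and M. Trott, *The Geometric Standard Model Effective Field Theory*, arXiv:2001.01453.

[2] T. Corbett, *The one-loop tadpole in the geoSMEFT*, arXiv:2106.10284.

[3] T. Corbett, A. Martin and M. Trott, arXiv:2107.07470.

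[4] A. Biekötter, L. E. G. Maskos and B. D. Pecjak, arXiv:2601.15901.

[5] A. Helset, E. E. Jenkins and A. V. Manohar, arXiv:2212.03253.

[6] B. Assi, A. Helset, A. V. Manohar, J. Pagès and C.-H. Shen, arXiv:2307.03187.

[7] R. Alonso and M. West, arXiv:2207.02050.

[8] E. E. Jenkins, A. V. Manohar, L. Naterop and J. Pagès, arXiv:2310.19883.

[9] L. Born, J. Fuentes-Martín, S. Kvedaraitė and A. E. Thomsen, arXiv:2410.07320.

[10] C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B 387 (1992) 373, hep-ph/0111190.

[11] S. P. Martin, hep-ph/0111209.

[12] S. P. Martin, arXiv:1709.02397.

[13] S. P. Martin and H. H. Patel, arXiv:1808.07615.

[14] T. Gorda et al., arXiv:1802.05056; D. Croon et al., arXiv:2009.10080.

[15] L. Dolan and R. Jackiw, Phys. Rev. D 9 (1974) 2904.

[16] S.-H. H. Tye and Y. Vtorov-Karevsky, hep-th/9601176.

[17] S. Dittmaier and H. Rzehak, arXiv:2203.07236 and arXiv:2207.00307.

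[18] A. I. Davydychev and J. B. Tausk, Nucl. Phys. B 397 (1993) 123.

[19] N. K. Nielsen, Nucl. Phys. B 101 (1975) 173.

[20] S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652.

[21] J. Fleischer and F. Jegerlehner, Phys. Rev. D 23 (1981) 2001.

[22] E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1308.2627; R. Alonso, E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1312.2014.

[23] E. E. Jenkins, A. V. Manohar and P. Stoffer, arXiv:1711.05270.
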